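\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.17in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\title[Eigenvalue ratios of nonnegatively curved Markov chains]
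{Four-moment bounds for eigenvalue ratios\\
of nonnegatively curved Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the Markov-chain form of the Funano--Shioya problem on
consecutive eigenvalues. Consider a finite reversible chain with
nonnegative Bakry--\'Emery curvature and smallest jump rate one, such as
a graph satisfying $CD(0,\infty)$. We prove that whenever $\lambda_k<2$,
the ratio $\lambda_{k+1}/\lambda_k$ is bounded by an explicit function of
$\lambda_k$ alone, and that the threshold $2$ is optimal. We also prove
$\min(\lambda_k,1)\leq C(k/l)^2\lambda_l$ for all $l\leq k$, with a
universal constant $C$. This extends the estimate of Liu and Peyerimhoff
from $l=1$ to all $l$, and removes its degree factor at the bottom of the
spectrum.

The first result comes from a spectral formula for the fourth moment of
the jumps of an eigenfunction, which Zheng recently used for Poisson
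approximation. Both results have versions for vertex-transitive chains,
where the optimal threshold is $1$. Under nonnegative Ollivier curvature
no positive threshold exists, but the second bound survives with a
constant polynomial in the degree.
\end{abstract}

\maketitle

\section{Introduction and main results}

On the cycle $\Z/N\Z$ with $N\geq5$, the function $F(x)=\cos(2\pi x/N)$ is
a Laplace eigenfunction with eigenvalue $\lambda=2-2\cos(2\pi/N)$, and
$F^2-\frac12$ is an eigenfunction with eigenvalue $\lambda(4-\lambda)$.
Here squaring produces a larger eigenvalue of the same order. On the
Cartesian product $K_2\square K_d$ of two complete graphs, $d\geq3$, it
does not. The first eigenfunction takes the values $\pm1$, its square is
constant, and the spectrum jumps from $2$ to $d$. Both graphs have
nonnegative Bakry--\'Emery curvature. Together with the work of Funano and
Shioya on manifolds, they lead to the following question.

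\medskip

{\bf Question ($\bigstar$):} In which part of the spectrum of a
nonnegatively curved Markov chain are the ratios $\lambda_{k+1}/\lambda_k$
bounded independently of $k$ and of the degree? How large can
$\lambda_k/\lambda_l$ be there?

\medskip

We determine this part of the spectrum exactly, and we find the optimal
order of $\lambda_k/\lambda_l$ at its bottom. Section~\ref{S11} recalls
earlier work, Section~\ref{S12} contains the statements, and
Section~\ref{S13} explains the method.

\subsection{Eigenvalue ratios under nonnegative curvature}\label{S11}
\leavevmode

\head{Manifolds.}
Funano and Shioya \cite{FS13} proved dimension-free bounds on
$\lambda_k/\lambda_1$ under nonnegative Bakry--\'Emery Ricci curvature,
and Liu \cite{Liu14} obtained the optimal order $k^2$. The problem of
bounding $\lambda_{k+1}/\lambda_k$ by a universal constant was raised in
\cite{FS13,Fun17}; see also \cite{Fun23}. Tang and Zhang \cite{TZ26} found
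sharp bounds for the first ratios on convex domains. Consecutive ratios
were bounded by Li \cite{Li80} on homogeneous manifolds, and by Bonifacio
and Hinterbichler \cite{BH19} on Ricci-flat manifolds with special
holonomy. The present paper treats only Markov chains, for which there is
no chain rule and the unrestricted bound is false.

\head{Graphs and Markov chains.}
The closest earlier result is due to Liu and Peyerimhoff \cite{LP18}. For
a weighted graph satisfying $CD(0,\infty)$, with degree parameter $d$
defined below, they proved
\begin{align}\label{LP}
 \lambda_k\leq C\,d\,k^2\lambda_1
\end{align}
by combining the improved Cheeger inequality of \cite{KLLOT13} with the
Buser inequality of \cite{KKRT16}. They also gave weighted triangles and
tetrahedra showing that $d$ cannot be dropped. In our normalization these
examples have $\lambda_1=3$ and $\lambda_1=4$, so they leave open what
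happens for small eigenvalues. For $\lambda_{k+1}/\lambda_k$, the estimate
\eqref{LP} gives only a bound of order $dk^2$. The recent volume-doubling
and eigenvalue estimates of \cite{DLZ26} also assume a degree bound. For
nonnegative Ollivier curvature, Buser's inequality is due to M\"unch
\cite{Mun23}. For vertex-transitive graphs, Mimura \cite{Mim16} proved
universal inequalities between consecutive multi-way isoperimetric
constants.

\head{Notations.}
Let $V$ be a finite set with at least two points. Let $q(x,y)$, $x\neq y$,
be the jump rates of an irreducible Markov chain on $V$ that is reversible
for a probability measure $\pi$. Put $\delta_{xy}f:=f(y)-f(x)$ and
\[
 Lf(x):=\sum_yq(x,y)\,\delta_{xy}f,\qquad P_t:=e^{tL},\qquad
 d:=\max_x\sum_yq(x,y).
\]
The eigenvalues of $-L$ are
$0=\lambda_0<\lambda_1\leq\dots\leq\lambda_{|V|-1}\leq2d$. For real
functions, set
\[
 \Gamma(f,h)(x):=\frac12\sum_yq(x,y)\,\delta_{xy}f\,\delta_{xy}h,\qquad
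 \Gamma_2(f):=\frac12L\Gamma(f)-\Gamma(f,Lf),
\]
where $\Gamma(f):=\Gamma(f,f)$, and
$\Lip(f):=\max\{|\delta_{xy}f|:q(x,y)>0\}$. We consider three hypotheses.

\smallskip
\noindent{\bf (BE)} $\Gamma_2(f)\geq0$ for every $f$. This is the
condition $CD(0,\infty)$.

\noindent{\bf (VT)} The permutations of $V$ that preserve the rates act
transitively.

\noindent{\bf (OR)} $\Lip(P_tf)\leq\Lip(f)$ for all $f$ and $t\geq0$. By
\cite{MW19}, this is nonnegative Ollivier curvature for the graph distance.

\head{Rate condition.}
Throughout the paper we assume that
\begin{align}\label{rate}
 \text{the smallest positive rate $q(x,y)$ equals $1$.}
\end{align}
This is only a choice of time unit. It affects neither the eigenvalue
ratios nor the three hypotheses. For a graph with unit rates, $-L$ is the
combinatorial Laplacian and $d$ is the maximal degree. In general, $d$ is
the quantity $D_G^{non}D_G^{nor}$ of \cite{LP18}.

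\subsection{Degree-free bounds and optimal thresholds}\label{S12}

For $0<\lambda<2$, define
\begin{align}\label{rpm}
 r_-(\lambda):=2-\frac{2}{\sqrt{3-\lambda}+1}
 \quad\text{and}\quad
 r_+(\lambda):=2+\frac{2}{\sqrt{3-\lambda}-1}.
\end{align}
Then $r_->1$, and $r_+$ is increasing, with $r_+(0+)=3+\sqrt3$ and
$r_+(1)=4+2\sqrt2<7$.

\begin{theorem}[\textsf{Consecutive eigenvalues}]\label{thm1}
Let $\lambda>0$ be an eigenvalue of $-L$.

\smallskip\noindent
{\rm (i)} If {\rm (BE)} holds and $\lambda<2$, then $-L$ has an eigenvalue
in $[r_-(\lambda)\lambda,\,r_+(\lambda)\lambda]$. In particular,
\[
 0<\lambda_k<2\quad\Longrightarrow\quad
 \lambda_{k+1}\leq\Big(2+\frac{2}{\sqrt{3-\lambda_k}-1}\Big)\lambda_k .
\]
{\rm (ii)} If {\rm (VT)} holds and $\lambda<1$, then $-L$ has an
eigenvalue in $(\lambda,R\lambda)$, where $R:=3+3/(1-\lambda)$.

\smallskip\noindent
{\rm (iii)} Both thresholds are optimal. For every integer $d\geq2$ there
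is a $d$-regular graph satisfying {\rm (BE)} with $\lambda_1=2$ and
$\lambda_2=d$, and one satisfying {\rm (VT)} with $\lambda_d=1$ and
$\lambda_{d+1}\geq d$.
\end{theorem}

The second theorem compares arbitrary pairs of eigenvalues.

\begin{theorem}[\textsf{All eigenvalue ratios}]\label{thm2}
There is a universal constant $C$ such that, for all
$1\leq l\leq k\leq|V|-1$,
\begin{align}
 \min(\lambda_k,1)&\leq C\Big(\frac kl\Big)^2\lambda_l
 &&\text{under {\rm (BE)} or {\rm (VT)},}\label{main2}\\
 \min(\lambda_k,1)&\leq C\,d^5\Big(\frac kl\Big)^2\lambda_l
 &&\text{under {\rm (OR)}.}\label{main3}
\end{align}
\end{theorem}

Since $\lambda_k\leq2d\min(\lambda_k,1)$, we obtain the following bounds on
the whole spectrum.

\begin{corollary}[\textsf{Extension of the Liu--Peyerimhoff estimate}]
Under {\rm (BE)}, for all $1\leq l\leq k\leq |V|-1$,
\[
 \lambda_k\leq2C\,d\Big(\frac kl\Big)^2\lambda_l .
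\]
Moreover, $\lambda_{k+1}\leq\max(7,2d)\,\lambda_k$ for $1\leq k\leq|V|-2$.
\end{corollary}

For the last assertion, use Theorem~\ref{thm1}(i) if $\lambda_k\leq1$, and
$\lambda_{k+1}\leq2d$ otherwise.

\begin{remark}[\textsf{What is sharp}]
(i) The bound \eqref{main2} has the right order for every pair $(k,l)$,
and the truncation at a constant level is necessary; see
Example~\ref{ex_cycle}.

(ii) Under (OR), the ratio $\lambda_2/\lambda_1$ can be arbitrarily large
while $\lambda_1$ is arbitrarily small; see Proposition~\ref{prop_OR}. So
Question~($\bigstar$) separates the three hypotheses, with thresholds $2$,
$1$ and $0$.

(iii) We do not claim that $r_+$, $R$ or the power $d^5$ is optimal. Cycles
show that $r_+(0+)$ cannot be replaced by a number smaller than $4$. The
proof gives $C=2^{68}$ in \eqref{main2}, and we have not tried to reduce it.
\end{remark}

\subsection{The spectral principle and single jumps}\label{S13}

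Our starting point is an idea of Zheng \cite[Proposition~3.1 and
Theorem~3.3]{Zhe26}, which builds on \cite{Led12,DVZ18}. Let $F$ be an
eigenfunction, and let $D_t$ be its increment along the stationary
process. Then $\lim_{t\downarrow0}\E[D_t^4]/t$ is a linear form in the
squared spectral components of $F^2$. Any pointwise constraint on the
jumps therefore becomes a constraint on the spectrum of $F^2$. In
\cite{Zhe26} the spectrum is known, the constraint is $D_t^4\geq D_t^2$
for integer-valued jumps, and the conclusion is a Poisson approximation.

We use this principle to locate an unknown spectrum. The values of $F$ are
now unrestricted, but the rates are at least one. This gives
\[
 \sum_yq(x,y)(\delta_{xy}F)^4\leq\Big(\sum_yq(x,y)(\delta_{xy}F)^2\Big)^2,
\]
with equality exactly when at most one jump from $x$ changes $F$ and that
jump has rate one. The first eigenfunction of $K_2\square K_d$ is such a
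case. The defect in this inequality has a spectral representation, and so
has the curvature term $\E[\Gamma(F)\Gamma_2(F)]$. For $\lambda<2$, a
positive combination of the two is a cubic spectral sum that can be
nonnegative only if the spectrum meets $[r_-\lambda,r_+\lambda]$. Reading
a spectral bound from the sign of a polynomial in this way is familiar
from the sum rules of \cite{BH19}.

Theorem~\ref{thm2} requires many new eigenvalues at once. Its proof keeps
the exchangeable pair and the control of jumps, but replaces $F$ by a
vector of eigenfunctions and $F^2$ by a Gaussian kernel built from this
vector.

\head{Organization of the paper.}
Section~\ref{SEC2} records the jump bounds and two consequences of
curvature. Section~\ref{S31} proves Theorem~\ref{thm1}(i)--(ii), and
Sections~\ref{S32}--\ref{S33} prove Theorem~\ref{thm2}. The examples,
including the proof of Theorem~\ref{thm1}(iii), are in Section~\ref{SEC4}.

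\section{Preliminaries}\label{SEC2}

\subsection{Spectral expansions and jumps}

For a function on $V$, the symbol $\E$ denotes integration against $\pi$.
Fix an orthonormal basis $(\varphi_j)$ of $L^2(\pi)$ with
$L\varphi_j=-\lambda_j\varphi_j$ and $\varphi_0=1$. If $f$ takes values in
a real Hilbert space, put $\widehat f_j:=\E[\varphi_jf]$ and
$\Gamma(f)(x):=\frac12\sum_yq(x,y)|\delta_{xy}f|^2$. Then
\begin{align}\label{parseval}
 \E|f|^2=\sum_j|\widehat f_j|^2\quad\text{and}\quad
 \E[\Gamma(f)]=\sum_j\lambda_j|\widehat f_j|^2 .
\end{align}
If $F$ is real and $LF=-\lambda F$, the definitions give
\begin{align}\label{GG}
 \Gamma(F)=\big(\lambda+\tfrac12L\big)F^2\quad\text{and}\quad
 \Gamma_2(F)=\big(\lambda+\tfrac12L\big)\Gamma(F).
\end{align}

\begin{lemma}\label{lem_jump}
For every Hilbert-valued $f$ and every $x\in V$,
\[
 \max_{y:\,q(x,y)>0}|\delta_{xy}f|^2\leq2\Gamma(f)(x)
 \quad\text{and}\quad
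 \sum_yq(x,y)|\delta_{xy}f|^4\leq4\Gamma(f)(x)^2 .
\]
\end{lemma}

\begin{proof}
The numbers $a_y:=q(x,y)|\delta_{xy}f|^2$ sum to $2\Gamma(f)(x)$. If
$q(x,y)>0$, then \eqref{rate} gives $|\delta_{xy}f|^2\leq a_y$ and
$q(x,y)|\delta_{xy}f|^4\leq a_y^2$.
\end{proof}

\subsection{Exchangeable pairs under nonnegative curvature}

Let $(X_t)_{t\geq0}$ be the stationary chain. By reversibility, the pair
$(X_0,X_t)$ is exchangeable. The first lemma is the reverse Poincar\'e
inequality \cite{BGL14,KKRT16}, specialized to eigenfunctions.

\begin{lemma}\label{lem_BE}
Assume {\rm (BE)}, and let $F$ be a real eigenfunction with eigenvalue
$\mu\leq\lambda$. Then
\[
 \E\big[(F(X_t)-F(X_0))^2\,\big|\,X_0=x\big]
 \geq2te^{-2\lambda t}\,\Gamma(F)(x).
\]
\end{lemma}

\begin{proof}
By \eqref{GG}, the derivative of $e^{2\mu s}P_s\Gamma(F)$ is
$2e^{2\mu s}P_s\Gamma_2(F)\geq0$. Hence the derivative of
$e^{2\mu s}P_s(F^2)$, which is $2e^{2\mu s}P_s\Gamma(F)$, is at least
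$2\Gamma(F)$. Integrating, we get
$P_t(F^2)-(P_tF)^2\geq2te^{-2\mu t}\Gamma(F)$. The conditional mean square
in the statement is at least this conditional variance.
\end{proof}

Under (OR) we use one external result, M\"unch's gradient estimate
\cite{Mun23}. It states that there is a universal constant $C_0$ such that
(OR) and \eqref{rate} imply
\begin{align}\label{munch}
 \Lip(P_tf)\leq C_0\,t^{-1/2}\|f\|_\infty\qquad\text{for all $f$ and $t>0$}.
\end{align}
The following consequence is Ledoux's argument for Buser's inequality
\cite{Led04}.

\begin{lemma}\label{lem_OR}
Assume {\rm (OR)}. For every $f:V\to\R^n$,
\[
 \E|f(X_t)-f(X_0)|\leq2C_0\sqrt t\,\sum_{x,y}\pi(x)q(x,y)|\delta_{xy}f| .
\]
\end{lemma}

\begin{proof}
If $f$ is an indicator function, the left side equals
$2\E[f(f-P_tf)]=2\int_0^t\E[\Gamma(f,P_sf)]\,ds$, and \eqref{munch} gives
the bound. It extends to real $f$ through
$|a-b|=\int_\R|\ind_{\{a>s\}}-\ind_{\{b>s\}}|\,ds$. For vector-valued $f$,
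apply it to $\ip ef$ and average over the unit vectors $e$.
\end{proof}

\section{Spectral proofs of the main results}\label{SEC3}

\subsection{The four-moment identity and consecutive eigenvalues}\label{S31}

Let $F\neq0$ be real with $LF=-\lambda F$ and $\lambda>0$. Put
\[
 c_j:=\E[\varphi_jF^2],\qquad \xi_j:=\frac{\lambda_j}{\lambda},\qquad
 \tau_j:=1-\frac{\xi_j}2 .
\]
Define the \emph{jump defect} and the \emph{curvature term} by
\[
 \cJ(F):=\E[\Gamma(F)^2]-\frac14\sum_{x,y}\pi(x)q(x,y)(\delta_{xy}F)^4,
 \qquad
 \cK(F):=\E[\Gamma(F)\Gamma_2(F)].
\]
By Lemma~\ref{lem_jump}, $\cJ(F)\geq0$ for every chain. Under (BE), we also
have $\cK(F)\geq0$.

\begin{proposition}[\textsf{Four-moment identity}]\label{prop_id}
One has
\begin{align}\label{JK}
 \cJ(F)=\lambda\sum_jc_j^2\big(\lambda\tau_j^2-3\tau_j+1\big)
 \quad\text{and}\quad
 \cK(F)=\lambda^3\sum_jc_j^2\tau_j^3 .
\end{align}
If $\lambda<2$, then, with $r_\pm=r_\pm(\lambda)$,
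\begin{align}\label{cubic}
 \sum_jc_j^2\,\xi_j(\xi_j-r_-)(r_+-\xi_j)
 =\frac{8\,\cK(F)}{\lambda^3}+\frac{8\,\cJ(F)}{\lambda(2-\lambda)} .
\end{align}
\end{proposition}

\begin{proof}
By \eqref{GG}, we have $\Gamma(F)=\lambda\sum_j\tau_jc_j\varphi_j$ and
$\Gamma_2(F)=\lambda^2\sum_j\tau_j^2c_j\varphi_j$. This gives the formula
for $\cK(F)$, and also $\E[\Gamma(F)^2]=\lambda^2\sum_jc_j^2\tau_j^2$.

Put $D_t:=F(X_t)-F(X_0)$. As in \cite[Proposition~3.1]{Zhe26},
exchangeability gives
\[
 \E[D_t^4]=2\E[F^4]-8\E[F^3P_tF]+6\E[F^2P_t(F^2)]
 =\sum_jc_j^2\big(2-8e^{-\lambda t}+6e^{-\lambda_jt}\big).
\]
Differentiating at $t=0$, we obtain
\[
 \sum_{x,y}\pi(x)q(x,y)(\delta_{xy}F)^4
 =\sum_jc_j^2(8\lambda-6\lambda_j)=4\lambda\sum_jc_j^2(3\tau_j-1).
\]
This proves \eqref{JK}. It follows that
$(2-\lambda)\lambda^{-3}\cK(F)+\lambda^{-1}\cJ(F)=\sum_jc_j^2p(\tau_j)$,
where
\[
 p(\tau):=(2-\lambda)\tau^3+\lambda\tau^2-3\tau+1
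 =(\tau-1)\big((2-\lambda)\tau^2+2\tau-1\big).
\]
For $\lambda<2$, the quadratic factor has the roots
$1/(\sqrt{3-\lambda}+1)$ and $-1/(\sqrt{3-\lambda}-1)$. By \eqref{rpm},
these are $1-r_-/2$ and $1-r_+/2$. Therefore
\[
 p(1-\xi/2)=\frac{2-\lambda}8\,\xi(\xi-r_-)(r_+-\xi),
\]
and \eqref{cubic} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}{\rm (i)}]
Let $F$ be an eigenfunction for $\lambda<2$. If $c_j=0$ for all $j\geq1$,
then \eqref{JK} gives $\cJ(F)=\lambda(\lambda-2)c_0^2<0$, which is
impossible. Hence $c_j\neq0$ for some $j\geq1$.

The right side of \eqref{cubic} is nonnegative. The polynomial on the left
vanishes at $\xi_0=0$ and is strictly negative on
$(0,\infty)\setminus[r_-,r_+]$. So some $\xi_j$ lies in $[r_-,r_+]$.
Finally, take $\lambda=\lambda_k$. Since $r_->1$, the eigenvalue just found
exceeds $\lambda_k$, and is therefore at least $\lambda_{k+1}$.
\end{proof}

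In the transitive case we square a whole eigenspace. As in \cite{Li80},
homogeneity takes the place of curvature.

\begin{proof}[Proof of Theorem~\ref{thm1}{\rm (ii)}]
Let $n$ be the multiplicity of $\lambda$, and put
$\Phi:=n^{-1/2}(\varphi_j)_{\lambda_j=\lambda}$. A rate-preserving
permutation acts on $\Phi$ by an orthogonal matrix, so $|\Phi|\equiv1$.
Consequently,
\[
 \ip{\Phi(x)}{\delta_{xy}\Phi}=-\tfrac12|\delta_{xy}\Phi|^2
 \quad\text{and}\quad
 \Gamma(\Phi)=-\ip\Phi{L\Phi}=\lambda .
\]
Consider the matrix-valued function $U:=\Phi\otimes\Phi$, with the
Hilbert--Schmidt norm. Then $|U|\equiv1$ and
\[
 LU=-2\lambda U+S,\qquad
 S(x):=\sum_yq(x,y)\,\delta_{xy}\Phi\otimes\delta_{xy}\Phi .
\]
The matrix $S$ is positive semidefinite with trace $2\lambda$, so
$|S|\leq2\lambda$. By Lemma~\ref{lem_jump}, the normalized fourth moment of
the jumps satisfies
\[
 \kappa:=\frac1\lambda\E\ip US
 =\frac1{4\lambda}\sum_{x,y}\pi(x)q(x,y)|\delta_{xy}\Phi|^4\leq\lambda .
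\]
With $\xi_j=\lambda_j/\lambda$, computing $\E|U|^2$, $\E\ip U{LU}$ and
$\E|LU|^2$ gives
\[
 \sum_j|\widehat U_j|^2=1,\qquad
 \sum_j|\widehat U_j|^2\xi_j=2-\kappa,\qquad
 \sum_j|\widehat U_j|^2\xi_j^2\leq8-4\kappa .
\]
Hence
\[
 \sum_j|\widehat U_j|^2(\xi_j-1)(\xi_j-R)
 \leq6-R+\kappa(R-3)\leq3-(1-\lambda)(R-3)=0 .
\]
The term $j=0$ equals $R/n>0$. Some other term is therefore negative, which
means that $1<\xi_j<R$.
\end{proof}

\subsection{Overlap of mass and energy}\label{S32}

Fix $\lambda>0$ such that the window
$I:=\{j:\lambda/4<\lambda_j\leq\lambda\}$ is nonempty. Put
\[
 n:=|I|,\qquad \Phi:=(\varphi_j)_{j\in I}:V\to\R^n,\qquad
 g:=|\Phi|^2,\qquad \gamma:=\Gamma(\Phi).
\]
Then
\begin{align}\label{iso}
 \E[g]=n,\qquad \frac{\lambda n}4\leq\E[\gamma]\leq\lambda n,\qquad
 |L\Phi|\leq\lambda|\Phi|,\qquad
 \E\big[\ip v\Phi^2\big]=|v|^2\quad(v\in\R^n).
\end{align}
The last identity is the isotropy of the spectral embedding, which is
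central in \cite{LOT14}. Define the \emph{overlap} of the window by
\[
 \theta:=\frac1n\,\E\Big[\min\Big(g,\frac\gamma\lambda\Big)\Big]\in[0,1].
\]
It is small when the energy is carried by a set of little mass, as happens
at a bottleneck. The three hypotheses enter the proof of
Theorem~\ref{thm2} only through the next lemma.

\begin{lemma}\label{lem_overlap}
For every nonempty window, $\theta\geq2^{-8}$ under {\rm (BE)},
$\theta\geq\frac14$ under {\rm (VT)}, and $\theta\geq(48C_0)^{-2}d^{-1}$
under {\rm (OR)}.
\end{lemma}

\begin{proof}
Put $D_t:=\Phi(X_t)-\Phi(X_0)$, so that
$\E|D_t|^2=2\sum_{j\in I}(1-e^{-\lambda_jt})$.

\smallskip\noindent\emph{Case} (BE).
Take $t:=1/(8\lambda)$ and $s:=2te^{-2\lambda t}$, and let
$u(x):=\E[\,|D_t|^2\mid X_0=x]$. Lemma~\ref{lem_BE} gives $u\geq s\gamma$,
and the formula above gives $\E[u]\leq2t\,\E[\gamma]$.

By exchangeability, the event $\{|\Phi(X_t)|\leq|\Phi(X_0)|\}$ carries at
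least half of $\E|D_t|^2$. On this event, $|D_t|^2\leq4g(X_0)$.
Conditioning on $X_0$, we get $\E[\min(u,4g)]\geq\frac12\E[u]$. Since
$\min(s\gamma,4g)\geq\min(u,4g)-(u-s\gamma)$, it follows that
\[
 \E[\min(s\gamma,4g)]\geq s\,\E[\gamma]-\tfrac12\E[u]
 \geq(s-t)\,\E[\gamma]\geq\frac n{64}.
\]
Here we used $s-t=(2e^{-1/4}-1)/(8\lambda)\geq1/(16\lambda)$. As
$s\leq4/\lambda$, the left side is at most $4\theta n$.

\smallskip\noindent\emph{Case} (VT).
The window is a union of full eigenspaces, so $g$ and $\gamma$ are
constant. The claim follows from \eqref{iso}.

\smallskip\noindent\emph{Case} (OR).
For $a,b\in\R^n$,
\[
 \tfrac12|a-b|^2\leq\big||a|a-|b|b\big|\leq(|a|+|b|)\,|a-b| .
\]
The upper bound is the triangle inequality. The lower bound follows from
$\ip{|a|a-|b|b}{a-b}\geq\frac12(|a|+|b|)|a-b|^2$.

Apply Lemma~\ref{lem_OR} to $f=|\Phi|\Phi$ with $t=1/\lambda$. For this
$t$ we have $\E|D_t|^2\geq n/3$. Reversibility and the Cauchy--Schwarz
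inequality then give
\[
 \frac n6\leq\frac{4C_0}{\sqrt\lambda}
 \sum_{x,y}\pi(x)q(x,y)|\Phi(x)||\delta_{xy}\Phi|
 \leq4C_0\sqrt{2d}\;\E\Big[\sqrt{g\gamma/\lambda}\Big].
\]
Write $g\gamma/\lambda$ as the product of $\min(g,\gamma/\lambda)$ and
$\max(g,\gamma/\lambda)$. Their means are $\theta n$ and at most $2n$, so
the last expectation is at most $n\sqrt{2\theta}$. Thus
$1\leq48C_0\sqrt{d\theta}$.
\end{proof}

\subsection{Growth of the counting function}\label{S33}

We keep the notation of Section~\ref{S32}. No curvature or symmetry is
assumed until the proof of Theorem~\ref{thm2} at the end.

Spread the energy of each jump along the corresponding segment of $\R^n$,
as in the zero-bias construction of \cite{GR97}. That is, define a measure
$\nu$ on $\R^n$ by
\[
 \int h\,d\nu:=\sum_{x,y}\pi(x)q(x,y)|\delta_{xy}\Phi|^2
 \int_0^1(1-s)\,h\big(\Phi(x)+s\,\delta_{xy}\Phi\big)\,ds .
\]
Its total mass is $\E[\gamma]\leq\lambda n$. For $a\in\R^n$, put
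$B_r(a):=\{v:|v-a|\leq r|a|\}$. The next lemma says that $\nu$ is, on
average, at least one-dimensional. Its proof is modeled on the
monotonicity formula for varifolds \cite{All72}.

\begin{lemma}\label{lem_ball}
For $0<r\leq\frac14$,
\[
 \sum_{z\in V}\pi(z)g(z)\,\nu\big(B_r(\Phi(z))\big)\leq8r\lambda n .
\]
\end{lemma}

\begin{proof}
Let $\psi(0)=0$, and let $\psi'$ be the continuous function that equals
$s/r$ on $[0,r]$, is affine on $[r,\frac12]$, and vanishes on
$[\frac12,\infty)$. For $a\neq0$, put $H(v):=|a|^2\psi(|v-a|/|a|)$. This
function is $C^{1,1}$, and $|\nabla H|\leq|a|\ind_{B_{1/2}(a)}$.

Away from two spheres, the eigenvalues of its Hessian are among
$\psi''(s)$ and $\psi'(s)/s$, where $s=|v-a|/|a|$. So the Hessian is at
least $h\cdot\mathrm{Id}$ there, with
\[
 h:=r^{-1}\ind_{B_r(a)}-4\,\ind_{B_{1/2}(a)} .
\]
A nondegenerate segment meets these spheres in finitely many points.
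Taylor's formula along each jump therefore gives
\[
 0=\E[L(H\circ\Phi)]\geq\E\ip{\nabla H(\Phi)}{L\Phi}+\int h\,d\nu .
\]
Since $|L\Phi|\leq\lambda|\Phi|$, and $|a|\leq2|v|$ for $v\in B_{1/2}(a)$,
we obtain
\begin{align}\label{oneball}
 r^{-1}\nu(B_r(a))\leq4\,\nu(B_{1/2}(a))
 +2\lambda\,\E\big[g\,\ind_{\{\Phi\in B_{1/2}(a)\}}\big].
\end{align}

If $v\in B_{1/2}(a)$ and $a\neq0$, then $v\neq0$ and
$\ip a{v/|v|}^2\geq\frac34|a|^2$. By the isotropy in \eqref{iso},
\[
 \sum_z\pi(z)g(z)\,\ind_{\{v\in B_{1/2}(\Phi(z))\}}\leq\frac43
 \qquad\text{for every }v\in\R^n .
\]
Now take $a=\Phi(z)$ in \eqref{oneball}, multiply by $\pi(z)g(z)$, and sum
over the $z$ with $g(z)>0$. The right side is at most
$\frac43(4\lambda n+2\lambda n)=8\lambda n$.
\end{proof}

Let $\cN(\Lambda):=\#\{j\geq0:\lambda_j\leq\Lambda\}$.

\begin{theorem}[\textsf{Counting bound}]\label{thm_count}
For every reversible chain satisfying \eqref{rate}, every nonempty window,
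and every $\Lambda$ with $\lambda\leq\Lambda\leq1$,
\[
 \cN(\Lambda)\geq2^{-12}\,\theta^{5/2}\,n\sqrt{\Lambda/\lambda}.
\]
\end{theorem}

\begin{proof}
Define $m\geq0$ by $m^2:=\theta\Lambda/(16\lambda)$. The claim then reads
$\cN(\Lambda)\geq2^{-10}\theta^2mn$. Since $\cN(\Lambda)\geq n$, we may
assume $m\geq1$. In particular, $\theta>0$.

\smallskip\noindent\emph{Step 1: states with small jumps.}
Put
\[
 G:=\{x:g(x)>0,\ \gamma(x)\leq2\lambda g(x)/\theta\},\qquad
 w:=\ind_G\min\Big(1,\frac\gamma{\lambda g}\Big).
\]
Outside $G$ we have $g\leq\theta\gamma/(2\lambda)$, and the latter function
has mean at most $\theta n/2$. Hence
\begin{align}\label{wmass}
 \E[wg]\geq\theta n/2 .
\end{align}
If $x\in G$ and $q(x,y)>0$, Lemma~\ref{lem_jump} gives
$|\delta_{xy}\Phi|^2\leq4\lambda g(x)/\theta=\Lambda g(x)/(4m^2)$. Since
$\Lambda\leq1$,
\begin{align}\label{smalljump}
 |\delta_{xy}\Phi|\leq|\Phi(x)|/m .
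\end{align}

\smallskip\noindent\emph{Step 2: a test function of small energy.}
For nonzero $a,v\in\R^n$, define $\varrho(a,v)\geq0$ by
\[
 \varrho(a,v)^2:=\Big|\frac a{|a|}-\frac v{|v|}\Big|^2
 +\big(\log|a|-\log|v|\big)^2 .
\]
The identity $|a-v|^2=(|a|-|v|)^2+|a||v|\,\big|a/|a|-v/|v|\big|^2$ shows
that
\begin{align}\label{rho}
 \min(|a|,|v|)\,\varrho(a,v)\leq|a-v|\leq\max(|a|,|v|)\,\varrho(a,v).
\end{align}
The quantity $\varrho$ is a Euclidean distance between points of
$\R^{n+1}$, and the Gaussian kernel is positive definite. So there are unit
vectors $\Xi(v)$ in a real Hilbert space such that
\[
 \ip{\Xi(a)}{\Xi(v)}=e^{-m^2\varrho(a,v)^2/2}.
\]
In particular, $|\Xi(a)-\Xi(v)|\leq m\varrho(a,v)$.

Put $T(v):=v\otimes\Xi(v)$ and $T(0):=0$. For $0<|a|\leq|v|$, \eqref{rho}
gives
\[
 |T(v)-T(a)|\leq|v-a|+|a|\,m\varrho(a,v)\leq2m|v-a| .
\]
Thus $T$ is $2m$-Lipschitz on $\R^n$. The function $\Theta:=T\circ\Phi$
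satisfies $|\Theta|^2=g$ and $\E[\Gamma(\Theta)]\leq4m^2\lambda n$.

Let $P$ be the orthogonal projection onto the span of
$\{\widehat\Theta_j:\lambda_j\leq\Lambda\}$. Its rank is at most
$\cN(\Lambda)$. By \eqref{parseval},
\[
 \E|\Theta-P\Theta|^2\leq\sum_{\lambda_j>\Lambda}|\widehat\Theta_j|^2
 \leq\frac{4m^2\lambda n}\Lambda=\frac{\theta n}4 .
\]
Consider the finite-rank operator $M:=\E[w\,\Theta\otimes\Theta]$. From
\eqref{wmass} and $w\leq1$, we deduce
\begin{align}\label{trace}
 \frac{\theta n}4\leq\E\big[w|P\Theta|^2\big]=\tr(PM)
 \leq\sqrt{\cN(\Lambda)}\;\|M\|_{\rm HS}.
\end{align}

\smallskip\noindent\emph{Step 3: the Hilbert--Schmidt norm.}
For $t>0$, set
\[
 W(t):=\sum_{z,x\in G}\pi(z)\pi(x)\,w(z)w(x)\ip{\Phi(z)}{\Phi(x)}^2\,
 \ind_{\{\varrho(\Phi(z),\Phi(x))\leq t\}} .
\]
The definitions of $M$ and $\Xi$ give
\begin{align}\label{HS}
 \|M\|_{\rm HS}^2=\int_0^\infty W(t)\,2m^2t\,e^{-m^2t^2}\,dt .
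\end{align}
By isotropy, $W(t)\leq n$ for every $t$.

Suppose that $1/m\leq t\leq1/16$. Fix $z\in G$ and put $a:=\Phi(z)$. If
$x\in G$ and $\varrho(a,\Phi(x))\leq t$, then
$|\Phi(x)|\leq e^t|a|\leq2|a|$, and \eqref{rho} gives
$|\Phi(x)-a|\leq2t|a|$. By \eqref{smalljump}, every jump of $\Phi$ from $x$
has length at most $2t|a|$. So all the segments issued from $x$ lie in
$B_{4t}(a)$. Their total contribution to $\nu$ is $\pi(x)\gamma(x)$, and
therefore
\[
 \sum_{x\in G:\ \varrho(a,\Phi(x))\leq t}\pi(x)\gamma(x)
 \leq\nu(B_{4t}(a)).
\]
Moreover, $w(z)w(x)\ip{\Phi(z)}{\Phi(x)}^2\leq g(z)\gamma(x)/\lambda$.
Lemma~\ref{lem_ball} now yields $W(t)\leq32tn$.

The same bound holds for $t>1/16$, because $W\leq n$. It thus holds for all
$t\geq1/m$. As $W$ is nondecreasing, $W(t)\leq32n(t+1/m)$ for all $t>0$.
Substituting into \eqref{HS}, we get
\[
 \|M\|_{\rm HS}^2\leq\frac{32n}m\Big(\frac{\sqrt\pi}2+1\Big)
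 \leq\frac{64n}m ,
\]
where $\sqrt\pi/2$ is the value of $\int_0^\infty2s^2e^{-s^2}ds$. Together
with \eqref{trace}, this gives $\cN(\Lambda)\geq2^{-10}\theta^2mn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\theta_*\in(0,1]$ be a lower bound for the overlap of every nonempty
window, as provided by Lemma~\ref{lem_overlap}. Put
\[
 \Lambda:=2^{28}\,\theta_*^{-5}\Big(\frac kl\Big)^2\lambda_l\geq\lambda_l .
\]
It suffices to prove that $\min(\lambda_k,1)\leq\Lambda$, so we may assume
$\Lambda\leq1$.

For $i\geq0$, let $n_i$ be the number of eigenvalues in
$(4^{-i-1}\lambda_l,4^{-i}\lambda_l]$, counted with multiplicity. Since
$\sum_in_i\geq l$, there is an $i$ with $n_i\geq2^{-i-1}l$. Applying
Theorem~\ref{thm_count} with $\lambda=4^{-i}\lambda_l$, we obtain
\[
 \cN(\Lambda)\geq2^{-12}\theta_*^{5/2}\cdot2^{-i-1}l\cdot
 2^i\sqrt{\Lambda/\lambda_l}=2k\geq k+1 .
\]
Hence $\lambda_k\leq\Lambda$.
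\end{proof}

\section{Examples and optimality}\label{SEC4}

\subsection{The two thresholds}

We use the fact that Cayley graphs of abelian groups satisfy (BE); see
\cite{KKRT16}.

\begin{proof}[Proof of Theorem~\ref{thm1}{\rm (iii)}]
The graph $K_2\square K_d$ is a $d$-regular abelian Cayley graph. Its
eigenvalues are $0$ and $2$, each once, and $d$ and $d+2$, each $d-1$
times. This proves the first assertion.

For the second, take as vertices the ordered pairs $(i,j)$ of distinct
elements of $\{0,\dots,d\}$. Join $(i,j)$ to $(j,i)$, and to $(i,j')$ for
every $j'\notin\{i,j\}$. This graph is connected and $d$-regular, and the
symmetric group acts transitively on it.

If $\sum_ia_i=0$, the function $f(i,j):=d\,a_i+a_j$ satisfies
\[
 -Lf(i,j)=(d\,a_j+a_i)+(d-1)(a_i-a_j)=f(i,j).
\]
The map $a\mapsto f$ is injective for $d\geq2$, so the eigenvalue $1$ has
multiplicity at least $d$. On the other hand, consider the functions that
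sum to zero on each of the $d+1$ cliques $\{(i,j):j\neq i\}$. They form a
subspace of codimension $d+1$, on which the clique edges alone contribute
$d$ to the Rayleigh quotient. By the min--max principle,
$\lambda_{d+1}\geq d$. It follows that $\lambda_1=\dots=\lambda_d=1$.
\end{proof}

\begin{example}[\textsf{Optimality of \eqref{main2}}]\label{ex_cycle}
Let $d\geq4$, and consider the product of the cycle of length $N\geq3$ with
$K_d$. It satisfies both (BE) and (VT). Its eigenvalues begin with
\[
 \lambda_k=4\sin^2\big(\pi\lceil k/2\rceil/N\big)\asymp(k/N)^2
 \quad(1\leq k\leq N-1),\qquad \lambda_N=d .
\]
Thus $\lambda_k/\lambda_l\asymp(k/l)^2$ for all $l\leq k<N$. For $k=N$ and
any $l<N$, the quantity $(k/l)^2\lambda_l$ is of order one, whereas
$\lambda_k=d$ is arbitrarily large. So a degree-free bound fails as soon as
$(k/l)^2\lambda_l$ reaches a sufficiently large constant.
\end{example}

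\subsection{No threshold under Ollivier curvature}

\begin{proposition}[\textsf{A birth--death counterexample}]\label{prop_OR}
For every $N\geq2$, there is a chain satisfying \eqref{rate} and {\rm (OR)}
with $d=2N^2$, $\lambda_1\leq2/N$ and $\lambda_2\geq4$. In particular, the
factor $d^5$ in \eqref{main3} cannot be replaced by $o(\sqrt d)$.
\end{proposition}

\begin{proof}
Let $V=\{0,\dots,N\}$. Set $q(0,1)=q(N,N-1)=1$, and $q(x,x\pm1)=N^2$ for
$0<x<N$. All other rates are zero.

For $0\leq x<N$, put $h_t(x):=P_tf(x+1)-P_tf(x)$. Then
\[
 \partial_th_t(x)=q(x+1,x+2)h_t(x+1)+q(x,x-1)h_t(x-1)
 -\big(q(x,x+1)+q(x+1,x)\big)h_t(x),
\]
where terms involving states outside $V$ are omitted. The off-diagonal
coefficients are nonnegative. The sum of the coefficients is
$b(x+1)-b(x)$, where $b(x):=q(x,x+1)-q(x,x-1)$. Since
$b=(1,0,\dots,0,-1)$ is nonincreasing, this sum is nonpositive. By the
maximum principle, $\|h_t\|_\infty$ is nonincreasing, which is (OR).

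Up to normalization, $\pi$ gives mass $1$ to each endpoint and $N^{-2}$ to
each interior point, and every edge has conductance $1$. The centered
function $x-N/2$ has energy $N$ and squared norm at least $N^2/2$. Hence
$\lambda_1\leq2/N$. On the subspace $\{f(0)=f(N)=0\}$, which has
codimension two, the Rayleigh quotient is at least
$4N^2\sin^2(\pi/(2N))\geq4$. Hence $\lambda_2\geq4$.
\end{proof}

\end{document}
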